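# An uncertainty principle for Bayesian calibration and prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Kennedy–O'Hagan framework, the calibration parameter and the discrepancy function have independent priors. Much work has gone into choosing the discrepancy prior so that the posterior both predicts the reality and locates the $L_2$-optimal parameter. We determine how far this can succeed. Suppose the mathematical model is not flat and the parameter has a prior density bounded above and below. Then, for every discrepancy prior, the posterior contraction rates $t_n$ for the parameter and $r_n$ for the reality satisfy $t_n^2r_n\gtrsim 1/n$. Thus a root-$n$ posterior is incompatible with consistent prediction. The bound is sharp. For a sufficiently smooth model, the discretized scaled Gaussian stochastic process (S-GaSP) attains it at every prediction rate down to the minimax rate. We also characterize the smooth definitions of the calibration parameter that escape this trade-off: they are exactly the translation equivariant ones.

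## 1 Introduction

Scientists use mathematical models both to predict physical systems and to learn quantities that cannot be measured. Since such models are rarely exact, both tasks require an account of the model's error.

Let $\eta$ denote the reality and $f_\theta$ the mathematical model with calibration parameter $\theta$. Kennedy and O'Hagan (2001) proposed to analyze field observations through
$$y_i=f_\theta(x_i)+\delta(x_i)+\epsilon_i,\qquad i=1,\dots,n,\tag{1}$$
with independent priors on $\theta$ and on the discrepancy function $\delta$. They took $\delta$ to be a Gaussian stochastic process (GaSP). The framework has become standard (Bayarri et al., 2007; Higdon et al., 2008; Sung and Tuo, 2024). The data identify only the sum $f_\theta+\delta$, so inference on $\theta$ depends heavily on the prior of $\delta$ (Brynjarsdóttir and O'Hagan, 2014; Tuo and Wu, 2016).

A widely used identifiable target is the $L_2$ minimizer
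$$\theta_{L_2}(\eta)=\operatorname*{argmin}_{\theta\in\Theta}\int\{\eta(x)-f_\theta(x)\}^2dx.\tag{2}$$
It can be estimated at the root-$n$ rate by two-step methods (Tuo and Wu, 2015; see also Wong et al., 2017). Xie and Xu (2021) obtained a root-$n$ posterior for it, together with optimal prediction, by placing a prior on $\eta$ and projecting.

The S-GaSP of Gu and Wang (2018) pursues the same goal within the original framework, changing only the prior of $\delta$. Gu, Xie and Wang (2022) proved that its point estimators predict optimally and converge to $\theta_{L_2}$, with a rate bound slower than $n^{-1/2}$. They left open the contraction of the posterior and the convergence of the discretized process used in practice. Behind these questions is a more basic one: can *any* discrepancy prior give both a root-$n$ posterior for $\theta_{L_2}$ and good prediction?

In this work we show that the answer is no unless the model is flat, and we find the exact trade-off.

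1. **A lower bound for all discrepancy priors.** The calibration rate $t_n$ and the prediction rate $r_n$ obey $t_n^2r_n\gtrsim1/n$ (Theorem 1 and Corollary 1). The prior may be non-Gaussian, hierarchical, and tailored to the sample size, the design and the model.
2. **A characterization.** For a general smooth definition of the true parameter, a root-$n$ posterior and consistent prediction can be combined if and only if the definition is translation equivariant (Theorem 2).
3. **Optimality of the S-GaSP.** The discretized S-GaSP attains the lower bound (Theorem 3). For $p$ inputs and smoothness $m\ge p$, the tuning of Gu, Xie and Wang (2022) gives minimax prediction and the calibration rate $n^{-(m+p)/(4m+2p)}$. No other discrepancy prior with minimax prediction does better.

Section 2 defines the priors and targets. Section 3 gives the lower bound and the characterization, and Section 4 treats the S-GaSP. Section 5 relates the results to other approaches, and Section 6 discusses their scope. All proofs are in the supplementary materials.

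## 2 The calibration model

The data are $y_i=\eta(x_i)+\epsilon_i$. The inputs $x_i$ are independent and uniform on $\mathcal X=[0,1]^p$, and the errors are independent $N(0,\sigma_0^2)$ variables. The reality lies in the Sobolev space $W^m$ on $\mathcal X$, with $m>p/2$. The minimax rate for estimating it is
$$r_n^*=n^{-m/(2m+p)}.$$

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L_2(\mathcal X)$. Their empirical versions are $\langle g,h\rangle_n=n^{-1}\sum_ig(x_i)h(x_i)$ and $\|\cdot\|_n$, which we also apply to vectors in $\mathbb R^n$. The parameter space $\Theta\subset\mathbb R^q$ is compact and convex with nonempty interior. We use two conditions.

**A1.** The map $\theta\mapsto f_\theta$ is three times continuously differentiable from a neighborhood of $\Theta$ into $W^m$. Its derivative is denoted by $F_\theta:\mathbb R^q\to W^m$.

**A2.** The map $\theta\mapsto f_\theta$ is one-to-one on $\Theta$, and every $F_\theta$ is one-to-one.

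By compactness, A1 and A2 give $\|f_\theta-f_{\theta'}\|\ge c|\theta-\theta'|$ on $\Theta$.

### 2.1 Priors and contraction rates

The analyst uses model (1) with $N(0,\sigma^2)$ errors and a prior
$$\pi(\theta\mid\delta,\sigma)\,d\theta\;\Lambda(d\delta,d\sigma).$$
The measure $\Lambda$ is arbitrary, and may be improper if the posterior $\Pi(\cdot\mid y)$ is proper. The prior may depend on $n$, the design and the mathematical model, but not on the responses. Hyperparameters are regarded as integrated out.

For $L\ge1$ and $0<\ell\le1$, call the prior **$(L,\ell)$-diffuse** if
$$\pi(\theta\mid\delta,\sigma)\le L\,\pi(\theta'\mid\delta,\sigma)\quad\text{for all }\theta,\theta'\in\Theta\text{ with }|\theta-\theta'|\le\ell.$$

A **Kennedy–O'Hagan (KO) prior** is one under which $\theta$ is independent of $(\delta,\sigma)$, with a density on $\Theta$ lying between two positive constants free of $n$. Such priors are $(L,1)$-diffuse with a fixed $L$. They include the usual GaSP and S-GaSP calibration models, with or without hyperpriors.

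Write $\zeta=f_\theta+\delta$ for the posterior's version of the reality, and let $T(\eta)$ be the value of $\theta$ regarded as true. At a given $\eta$, the posterior has **calibration rate** $t_n$ and **prediction rate** $r_n$ if, for every $A_n\to\infty$,
$$\Pi(|\theta-T(\eta)|>A_nt_n\mid y)\to0,\qquad\Pi(\|\zeta-\eta\|_n>A_nr_n\ \text{ or }\ \sigma<\sigma_0/2\mid y)\to0$$
in probability. We always take $r_n\ge n^{-1/2}$. Prediction is **consistent** if the second limit holds with any fixed positive number in place of $A_nr_n$. The clause on $\sigma$ is harmless when the noise level is known or consistently estimated.

### 2.2 Targets and their equivariance defect

A **target** is a continuously differentiable map $T$ from an open subset of $W^m$ into the interior of $\Theta$. Its **defect** is the $q\times q$ matrix
$$B(\eta)=I-DT(\eta)F_{T(\eta)}.\tag{3}$$
To interpret it, hold the discrepancy fixed and move the model part of the reality from $f_\theta$ to $f_{\theta+h}$, where $\theta=T(\eta)$. The target then moves by $(I-B)h+o(|h|)$. So $B$ measures how far the target fails to follow the model.

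Many targets solve an equation $\Gamma_\theta(\eta-f_\theta)=0$, where $\Gamma_\theta:W^m\to\mathbb R^q$ is bounded, linear and continuously differentiable in $\theta$. At a solution, let $H$ be the matrix with columns $(\partial_j\Gamma_\theta)(\eta-f_\theta)$, and suppose that $V=\Gamma_\theta F_\theta-H$ is invertible. Implicit differentiation gives
$$DT=V^{-1}\Gamma_\theta,\qquad B=-V^{-1}H.\tag{4}$$
In particular, $B=0$ when $\Gamma_\theta$ does not depend on $\theta$. Weighted $L_2$, Sobolev and native-norm projections are all of this form, with $\Gamma_\theta$ the inner product against the gradient of the model.

Call $\eta$ **regular** if the minimizer in (2) is unique and interior, and the Hessian of the loss there is positive definite. Call the model **flat** if $\{f_\theta:\theta\in\Theta\}$ lies in an affine space of dimension $q$.

**Lemma 1.** *Assume A1. The regular realities form an open subset of $L_2$, on which $\theta_{L_2}$ is twice continuously differentiable. At $\theta=\theta_{L_2}(\eta)$, its defect is*
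$$B(\eta)=-V^{-1}\big[\langle\eta-f_\theta,\partial_j\partial_kf_\theta\rangle\big]_{j,k},\tag{5}$$
*where $2V$ is the Hessian of the loss. Assume also A2. If the model is flat, then $B\equiv0$. Otherwise there are regular $\eta\in W^m$, arbitrarily close to the model, with $B(\eta)\ne0$.*

By (5), the $L_2$ minimizer has zero defect only when the true discrepancy is orthogonal to every second derivative of the model.

## 3 Convergence properties of Kennedy–O'Hagan calibration

### 3.1 The uncertainty inequality

The lower bound needs only a weak measure of prediction error,
$$d_n(g)=\sup_{\theta\in\Theta}\max_{j,k}|\langle g,\partial_j\partial_kf_\theta\rangle_n|\le C\|g\|_n.$$

**Theorem 1.** *Assume A1, and let $T$ be a target with $B(\eta_0)\neq0$. In any $W^m$-neighborhood of $\eta_0$ there is a continuously differentiable curve $(\eta_u)_{|u|\le a}$ through $\eta_0$, and there is a constant $C$, with the following property. For every $n$, every design, every $(L,\ell)$-diffuse prior, every $t>0$ and every $r\ge n^{-1/2}$,*
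$$\frac1{2a}\int_{-a}^a\mathbb E_{\eta_u}\Pi\Big(|\theta-T(\eta_u)|\le t,\ d_n(\zeta-\eta_u)\le r,\ \sigma\ge\frac{\sigma_0}2\ \Big|\ y\Big)du\ \le\ CLt\Big(\sqrt{nr}+\frac1\ell\Big).\tag{6}$$

The curve and the constant do not depend on the prior. The bound therefore holds even for a prior designed with knowledge of the curve.

The proof rests on an approximate symmetry. Move the reality along the model by a step $h$, and add $h$ to $\theta$ while keeping $\delta$ fixed. Near the target, the residuals change only at second order in $h$. Where the prediction error is at most $r$, the log likelihood changes by $O_p(nr|h|^2)$. For $|h|\lesssim(nr)^{-1/2}$, the posterior must therefore follow the model. The target moves by $(I-B)h$ instead, and the posterior cannot stay concentrated on it.

**Corollary 1.** *In the setting of Theorem 1, consider any sequence of KO priors.*

*(i) If the posterior has calibration rate $t_n$ and prediction rate $r_n$ at $\eta_u$ for a set of $u$ of positive measure, then*
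$$\liminf_{n\to\infty}\ n\,t_n^2\,r_n>0.\tag{7}$$

*(ii) If prediction is consistent at every $\eta_u$, then for every $A<\infty$,*
$$\int_{-a}^a\mathbb E_{\eta_u}\Pi\big(|\theta-T(\eta_u)|\le An^{-1/2}\mid y\big)\,du\to0.$$
*This remains true for $(L,\ell_n)$-diffuse priors with $L$ fixed and $\sqrt n\,\ell_n\to\infty$.*

*(iii) Suppose the prediction rate is $r_n$ at every $\eta_u$, and $nt_n^2r_n\to0$. For any credible sets $\mathcal C_n$ of fixed positive level,*
$$\int_{-a}^a\mathbb P_{\eta_u}\big(T(\eta_u)\in\mathcal C_n,\ \operatorname{diam}\mathcal C_n\le t_n\big)\,du\to0.$$

Part (i) shows that the slower of the two rates is never faster than $n^{-1/3}$. Part (ii) rules out a root-$n$ Bernstein–von Mises theorem for any KO posterior that predicts consistently. Part (iii) says that a credible set must either miss the target or be wider than a root-$n$ confidence set by a factor of order $r_n^{-1/2}$.

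The use of the empirical norm is not essential. For $p/2<\alpha\le m$, Lemma S1(iii) gives
$$d_n(g)\le C\|g\|+O_p(n^{-1/2})\|g\|_{W^\alpha}$$
uniformly in $g$. So (7) also holds for prediction in $L_2$, provided $\|\zeta-\eta\|_{W^\alpha}$ is at most of order $\sqrt n\,r_n$ under the posterior.

### 3.2 Targets that can be learned at the root-$n$ rate

Theorem 1 makes $B=0$ necessary for root-$n$ calibration with consistent prediction. It is also sufficient.

Call a target **smooth** if it is the restriction of a twice continuously differentiable map on an open subset of $L_2$, and, for $\eta\in W^m$, each component of $DT(\eta)$ is the $L_2$ inner product with a function in $W^m$. By (4) and Lemma 1, $\theta_{L_2}$ is smooth on the regular realities.

**Theorem 2.** *Assume A1 and A2. Let $T$ be a smooth target defined at $\eta_0\in W^m$. The following are equivalent, with neighborhoods of $\eta_0$ taken in $W^m$.*

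*(i) $B$ vanishes on a neighborhood of $\eta_0$.*

*(ii) $T$ is translation equivariant: $T(\eta+f_\theta-f_{T(\eta)})=\theta$ for all $\eta$ near $\eta_0$ and all $\theta$ near $T(\eta_0)$.*

*(iii) Some sequence of KO priors has calibration rate $n^{-1/2}$ and consistent prediction at every $\eta$ in a neighborhood of $\eta_0$.*

*(iv) Some sequence of KO priors has calibration rate $n^{-1/2}$ and prediction rate $r_n^*$ at every $\eta$ in a neighborhood of $\eta_0$. The prediction rate holds in both $\|\cdot\|_n$ and $\|\cdot\|$.*

The prior in (iv) is given explicitly in Section S4. By Lemma 1, the $L_2$ minimizer satisfies these conditions near every regular reality if and only if the model is flat. For a curved model, one can recover the root-$n$ rate by changing the target. An example is the solution of $\langle\eta-f_\theta,g_j\rangle=0$, $j=1,\dots,q$, for fixed functions $g_j\in W^m$, whenever its Jacobian is invertible.

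## 4 Optimality of the discretized scaled Gaussian stochastic process

We now show that (7) is sharp for $T=\theta_{L_2}$. Let $K$ be a kernel with reproducing kernel Hilbert space $\mathcal H$.

**A3.** For some $M\ge m$, the space $\mathcal H$ equals $W^M$ with an equivalent norm, and $\theta\mapsto f_\theta$ is continuously differentiable into $\mathcal H$.

The isotropic Matérn kernel with roughness parameter $M-p/2$ has this space. When $M=m$, the condition on the model follows from A1.

Fix $\sigma=\sigma_0$. The discretized S-GaSP has a regularization parameter $\lambda$ and a scaling parameter $\lambda_z$. Relative to the law $\mathrm{GaSP}\big(0,\sigma_0^2K/(n\lambda)\big)$, it has density proportional to
$$\exp\Big(-\frac{ns}{2\sigma_0^2}\|\delta\|_n^2\Big),\qquad s=\lambda\lambda_z.\tag{8}$$
Equivalently, $K$ is replaced by $K(x,x')-\mathbf r(x)^T(\mathbf R+n\mathbf I/\lambda_z)^{-1}\mathbf r(x')$, where $\mathbf R=[K(x_i,x_j)]$ and $\mathbf r(x)=[K(x,x_i)]$ (Gu and Wang, 2018).

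**Theorem 3.** *Assume A1 and A3. Give $\delta$ the prior (8), and give $\theta$ an independent prior with density bounded above and below on $\Theta$. Let $\lambda=n^{-2M/(2m+p)}$, and let $s=s_n$ satisfy*
$$\max\big\{r_n^*,\ n^{(p-2M)/(2m+p)}\big\}\le s_n\le1.\tag{9}$$
*At every regular $\eta\in W^m$, the posterior has calibration rate $(ns_n)^{-1/2}$ for $\theta_{L_2}(\eta)$ and prediction rate $s_n$. The prediction rate holds in both $\|\cdot\|_n$ and $\|\cdot\|$.*

When $2M\ge m+p$, condition (9) reduces to $r_n^*\le s_n\le1$. Combining Theorem 3 with Corollary 1(i) then determines all attainable pairs of rates.

**Corollary 2.** *Assume A1 and A3 with $2M\ge m+p$. Let $\eta_0\in W^m$ be regular, with a nonzero defect (5), and let $r_n^*\le r_n\le1$. Some sequence of KO priors has calibration rate $t_n$ and prediction rate $r_n$ throughout a neighborhood of $\eta_0$ if and only if*
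$$t_n\gtrsim(nr_n)^{-1/2}.$$
*The discretized S-GaSP with $\lambda\lambda_z=r_n$ attains the bound. In particular, the best calibration rate compatible with minimax prediction is $n^{-(m+p)/(4m+2p)}$.*

For $m\ge p$ one may take $M=m$. Then $s_n=r_n^*$ corresponds to $\lambda=n^{-2m/(2m+p)}$ and $\lambda_z=\lambda^{-1/2}$, the choice made by Gu, Xie and Wang (2022).

**Example 1.** Consider the model $f_\theta(x)=x_2\sin(\theta_1x_1)+\theta_2$ on $[0,1]^2$, studied numerically by Gu, Xie and Wang (2022), and take $\Theta=[1,10]\times[0,2]$. It satisfies A1, A2, and A3 for every $M\geq m$. It is not flat, since $x_1^2x_2\sin(\theta_1x_1)$ is not a linear combination of $x_1x_2\cos(\theta_1x_1)$ and $1$.

With $m=M=7/2$, the S-GaSP posterior predicts at the minimax rate $n^{-7/18}$ and calibrates at the rate $n^{-11/36}$. Near any regular reality with nonzero defect, no KO prior with that prediction rate calibrates faster.

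## 5 Comparison with other calibration approaches

The trade-off is not an information limit. The projected posterior of Xie and Xu (2021) achieves both $n^{-1/2}$ and $r_n^*$ under their regularity conditions. That posterior, like the orthogonal process of Plumlee (2017) and the projected kernel of Tuo (2019), imposes $\langle\delta,F_\theta\rangle=0$. For a curved model, this constraint ties $\theta$ to $\delta$ a priori.

Corollary 1(ii) shows that such a tie is necessary. To reach the root-$n$ rate with consistent prediction, the conditional prior of $\theta$ given $\delta$ must vary on the scale $n^{-1/2}$. Milder dependence does not help.

Our results concern the posterior distribution, and do not restrict point estimators. Gu, Xie and Wang (2022) bound the error of the S-GaSP maximum likelihood estimator by $O_p(r_n^*)$. When $m>p$ and the defect is nonzero, this is faster than the calibration rate of any KO posterior with minimax prediction.

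Prior independence is known to cause difficulties in other semiparametric problems (Robins and Ritov, 1997; Ritov et al., 2014; Walker, 2023). Those difficulties involve a rough or high-dimensional nuisance function. The obstruction here is geometric. It persists for arbitrarily smooth realities, and it already appears on a one-parameter family. Lower bounds valid for broad classes of priors were obtained by Hoffmann et al. (2015) for the different problem of adaptation.

Shifting the parameter inside the marginal likelihood is a familiar device in semiparametric Bernstein–von Mises theory (Bickel and Kleijn, 2012; Castillo, 2012; Castillo and Rousseau, 2015). We use it to compare the posteriors under many different realities at once. To our knowledge, inequality (6) and the characterization in Theorem 2 are new.

## 6 Concluding remarks

For a curved mathematical model, independent priors on the parameter and the discrepancy force a trade-off between calibration and prediction. The discretized S-GaSP makes that trade-off optimally. To obtain a root-$n$ posterior with consistent prediction, one must either make the priors strongly dependent or adopt an equivariant target.

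The scope of the results has some limits. The lower bound does not cover priors chosen from the responses, or priors on $\theta$ that are discrete or vary on very fine scales. The upper bounds take the noise level and the smoothness as known, and the construction in Theorem 2 is local. When $2M<m+p$, we prove sharpness only over the range (9). For other targets with nonzero defect, we have not shown that (7) is attained.

---

# Supplementary materials

Section S1 collects the Gaussian tools, and Sections S2–S5 prove the results in order. The positive constants $c$ and $C$ may change between occurrences and never depend on $n$.

## S1 Background: Gaussian processes and the conditional posterior

We use two standard facts about a separable centered Gaussian process $X$ (Giné and Nickl, 2016, Chapter 2).

- **Dudley's bound.** Suppose $X$ is indexed by a compact subset of $\mathbb R^q$, with $\operatorname{sd}X_\theta\le C$ and $\operatorname{sd}(X_\theta-X_{\theta'})\le C|\theta-\theta'|$. Then $\mathbb E\sup|X|$ is bounded by a constant depending only on $C$ and the index set.
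- **Borell's inequality.** If $\sup|X|<\infty$ almost surely and $v^2=\sup\operatorname{Var}X$, then $\mathbb P(\sup|X|>\mathbb E\sup|X|+x)\le e^{-x^2/(2v^2)}$.

In the rest of this section, assume A1 and A3, and set
$$\lambda=n^{-2M/(2m+p)},\qquad J=\lambda^{-p/(2M)}=n(r_n^*)^2,\qquad\|h\|_\lambda^2=\|h\|^2+\lambda\|h\|_{\mathcal H}^2.$$
Note that $\lambda\le(r_n^*)^2=o(n^{-1/2})$ and $J^2/n\to0$, because $M\ge m>p/2$.

The first lemma is standard in the theory of kernel regression; see, for instance, Caponnetto and De Vito (2007) for the operator argument.

**Lemma S1.**

*(i) For $h\in\mathcal H$, $\|h\|_\infty^2\le CJ\|h\|_\lambda^2$. For $\eta\in W^m$, there is $\eta_\lambda\in\mathcal H$ with $\|\eta-\eta_\lambda\|^2+\lambda\|\eta_\lambda\|_{\mathcal H}^2\le C(r_n^*)^2$.*

*(ii) There is an event $E_n$, determined by the design and with probability tending to one, on which $|\|h\|_n^2-\|h\|^2|\le\frac12\|h\|_\lambda^2$ for all $h\in\mathcal H$.*

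*(iii) Let $\mathcal G$ be any reproducing kernel Hilbert space on $\mathcal X$ with a bounded continuous kernel, and let $g_0$ be a fixed bounded function. Uniformly over $g,h\in\mathcal G$,*
$$|\langle g,h\rangle_n-\langle g,h\rangle|\le O_p(n^{-1/2})\|g\|_{\mathcal G}\|h\|_{\mathcal G},\qquad|\langle g_0+\epsilon,h\rangle_n-\langle g_0,h\rangle|\le O_p(n^{-1/2})\|h\|_{\mathcal G}.$$

*Proof.* (i) Extend functions to $\mathbb R^p$ by an operator that is bounded on $L_2$, $W^m$ and $W^M$ simultaneously (Stein, 1970, Chapter VI, and interpolation). Fourier inversion and the Cauchy–Schwarz inequality give
$$\|h\|_\infty^2\le C\|h\|_\lambda^2\int(1+\lambda|\omega|^{2M})^{-1}d\omega\le CJ\|h\|_\lambda^2.$$
Define $\eta_\lambda$ by keeping the frequencies $|\omega|\le R=n^{1/(2m+p)}$. Then $\|\eta-\eta_\lambda\|^2\le CR^{-2m}$ and $\lambda\|\eta_\lambda\|_{\mathcal H}^2\le C\lambda R^{2(M-m)}=CR^{-2m}$.

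(ii) Let $k_x$ represent evaluation at $x$ in $(\mathcal H,\|\cdot\|_\lambda)$. By (i), $\|k_x\|_\lambda^2\le CJ$. The bilinear form $\langle g,h\rangle_n-\langle g,h\rangle$ corresponds to the operator
$$n^{-1}\sum_i\big\{k_{x_i}\otimes k_{x_i}-\mathbb E(k_x\otimes k_x)\big\}.$$
Its expected squared Hilbert–Schmidt norm is at most $CJ^2/n\to0$.

(iii) Repeat the last argument in $\mathcal G$, where the representers $k_x$ have bounded norm. For the second bound, the vector $n^{-1}\sum_i\{g_0(x_i)+\epsilon_i\}k_{x_i}$ has mean squared distance $O(1/n)$ from its expectation. ∎

Now let $\delta$ have the prior (8) with $0\le s\le1$. Put $\kappa=s/(1+s)$ and $z_\theta=y-f_\theta\in\mathbb R^n$. Equip $\mathcal H$ with the inner product
$$[g,h]=(1+s)\langle g,h\rangle_n+\lambda\langle g,h\rangle_{\mathcal H},$$
whose norm and reproducing kernel we denote by $\|\cdot\|_*$ and $K_*$. For $z\in\mathbb R^n$, let $\hat h(z)=n^{-1}\sum_iz_iK_*(x_i,\cdot)$, so that
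$$[\hat h(z),h]=\langle z,h\rangle_n\qquad\text{for all }h\in\mathcal H.\tag{S1}$$
Define the symmetric bilinear form $Q(z,z')=\langle z-\hat h(z),z'\rangle_n$, and write $Q(z)=Q(z,z)$.

Gaussian conditioning gives the posterior explicitly. The marginal density of $\theta$ is proportional to
$$\pi(\theta)\exp\{-nQ(z_\theta)/(2\sigma_0^2)\}.\tag{S2}$$
Given $\theta$, we have $\delta=\hat h(z_\theta)+G$. Here $G$ is a centered Gaussian process with covariance $\sigma_0^2K_*/n$, which does not depend on $\theta$.

**Lemma S2.** *Let $\eta\in W^m$, and put $e_\theta=\hat h(z_\theta)-(\eta-f_\theta)/(1+s)$.*

*(a) On $E_n$, $\sup_x\operatorname{Var}G(x)\le C(r_n^*)^2$, and $\operatorname{Var}\langle g,G\rangle\le C\|g\|^2/n$ for all $g\in L_2$.*

*(b) $\sup_\theta\{\|e_\theta\|+\|e_\theta\|_n+\sqrt\lambda\,\|\hat h(z_\theta)\|_{\mathcal H}\}=O_p(r_n^*)$.*

*(c) Uniformly over $\theta,\theta'\in\Theta$,*
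$$\big|Q(z_\theta)-Q(z_{\theta'})-\kappa(\|z_\theta\|_n^2-\|z_{\theta'}\|_n^2)\big|\le O_p(r_n^*\sqrt\lambda)\,|\theta-\theta'|.$$

*Proof.* (a) On $E_n$ we have $\|h\|_\lambda^2\le2\|h\|_*^2$. Hence
$$K_*(x,x)=\sup_{\|h\|_*\le1}h(x)^2\le CJ,\qquad\operatorname{Var}\langle g,G\rangle=\frac{\sigma_0^2}n\sup_{\|h\|_*\le1}\langle g,h\rangle^2\le\frac{2\sigma_0^2}n\|g\|^2.$$

(b) Let $h_\theta=(\eta_\lambda-f_\theta)/(1+s)$. By (S1), for every $h\in\mathcal H$,
$$[\hat h(z_\theta)-h_\theta,h]=\langle\eta-\eta_\lambda,h\rangle_n+[\hat h(\epsilon),h]-\lambda\langle h_\theta,h\rangle_{\mathcal H}.$$
Therefore
$$\|\hat h(z_\theta)-h_\theta\|_*\le\|\eta-\eta_\lambda\|_n+\|\hat h(\epsilon)\|_*+\sqrt\lambda\,\|h_\theta\|_{\mathcal H}.$$
By Lemma S1(i), Markov's inequality and A3, the first and third terms are $O_p(r_n^*)$ uniformly in $\theta$. On $E_n$, the second has conditional mean square $\sigma_0^2n^{-2}\sum_iK_*(x_i,x_i)\le CJ/n=C(r_n^*)^2$. On $E_n$, the norm $\|\cdot\|_*$ dominates $\|\cdot\|$, $\|\cdot\|_n$ and $\sqrt\lambda\|\cdot\|_{\mathcal H}$ up to constants. Since $e_\theta=\hat h(z_\theta)-h_\theta+(\eta_\lambda-\eta)/(1+s)$, the claim follows.

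(c) For $\Delta\in\mathcal H$, equation (S1) gives
$$Q(z,\Delta)=\kappa\langle z,\Delta\rangle_n+\frac\lambda{1+s}\langle\hat h(z),\Delta\rangle_{\mathcal H}.$$
Take $z=z_\theta+z_{\theta'}$ and $\Delta=f_{\theta'}-f_\theta$, so that $Q(z,\Delta)=Q(z_\theta)-Q(z_{\theta'})$. Now apply (b) and the bound $\|\Delta\|_{\mathcal H}\le C|\theta-\theta'|$. ∎

## S2 Proof for Section 2

*Proof of Lemma 1.* The loss $\theta\mapsto\|\eta-f_\theta\|^2$, as an element of $C^2(\Theta)$, depends continuously on $\eta\in L_2$. So regularity is an open condition. Apply the implicit function theorem to the twice continuously differentiable equation $\langle F_\theta,\eta-f_\theta\rangle=0$. This gives the smoothness of $\theta_{L_2}$, and (4) gives (5).

If the model is flat, the range of $F_\theta$ is the direction space of the affine space, and it contains all second derivatives. The function $\eta-f_\theta$ is orthogonal to this range at $\theta=\theta_{L_2}(\eta)$, so $B=0$.

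Now suppose that, at every interior $\theta$, all second derivatives lie in the range of $F_\theta$. Take an interior segment $\theta(\tau)$ and a function $g$ orthogonal to the range of $F_{\theta(0)}$. The vector $\langle g,F_{\theta(\tau)}\rangle$ solves a homogeneous linear differential equation with zero initial value, so it vanishes. Thus the range of $F_\theta$ is constant and the model is flat.

For a model that is not flat, there are therefore an interior $\theta_0$ and indices $j,k$ such that $\partial_j\partial_kf_{\theta_0}$ has a nonzero component $\nu\in W^m$ orthogonal to the range of $F_{\theta_0}$. Let $\eta=f_{\theta_0}+\beta\nu$. Then
$$\|\eta-f_\theta\|^2-\|\eta-f_{\theta_0}\|^2=\|f_\theta-f_{\theta_0}\|^2-2\beta\langle\nu,f_\theta-f_{\theta_0}\rangle\ge(c-C|\beta|)|\theta-\theta_0|^2.$$
For small $\beta\ne0$, the reality $\eta$ is regular with minimizer $\theta_0$. Moreover $\langle\eta-f_{\theta_0},\partial_j\partial_kf_{\theta_0}\rangle=\beta\|\nu\|^2\ne0$. ∎

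## S3 Proof for Section 3.1

*Proof of Theorem 1.*

**Step 1: the curve.** Choose unit vectors $v$ and $b$ with $b^TB(\eta_0)v>0$. Solve the differential equation
$$\frac{d\eta_u}{du}=F_{T(\eta_u)}v$$
in $W^m$, starting from $\eta_0$. The right side is locally Lipschitz, so a local solution exists. Put $\theta_u=T(\eta_u)$. By (3), $d\theta_u/du=v-B(\eta_u)v$.

Choose $a,c_0\in(0,1]$ so small that the following hold for $|u|\le2a$. The curve stays in the given neighborhood, the ball of radius $2a$ about $\theta_u$ lies in $\Theta$, and
$$\Big|\frac{d\theta_u}{du}\Big|\le C,\qquad\frac d{du}\,b^T(\theta_u-uv)\le-c_0.\tag{S3}$$
Set
$$\rho=a\min\{(nr)^{-1/2},\ell\},\qquad h=3t/c_0.$$
Since $r\ge n^{-1/2}$, we have $n\rho^2r\le1$ and $\sqrt n\,\rho^2\le1$. It suffices to bound the left side of (6) by $CLt/\rho$. This is trivial if $h>\rho$, so assume $t\le h\le\rho$.

**Step 2: comparison of likelihoods.** Fix the design. Generate all the data sets from one noise vector, by setting $y^u_i=\eta_u(x_i)+\epsilon_i$. Let
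$$\mathcal M_u(S)=\int_S\sigma^{-n}\exp\Big(-\frac n{2\sigma^2}\|y^u-f_\theta-\delta\|_n^2\Big)\pi(\theta\mid\delta,\sigma)\,d\theta\,\Lambda(d\delta,d\sigma)$$
be the unnormalized posterior, and let $Z_u$ be its total mass. Let $S_u$ be the event in (6), and put $P_u=\mathcal M_u(S_u)/Z_u$. Write $S+\tau v$ for the set obtained from $S$ by adding $\tau v$ to the $\theta$ coordinate.

We claim that, for $|u|,|u'|\le2a$ with $|u'-u|\le\rho$,
$$\mathcal M_{u'}\big(S_u+(u'-u)v\big)\ge L^{-1}e^{-\xi}\,\mathcal M_u(S_u),\qquad\xi=C\{1+\sqrt n\,d_n(\epsilon)\}.\tag{S4}$$

Take $(\theta,\delta,\sigma)\in S_u$, and let $z=y^u-f_\theta-\delta$. Then $d_n(z)\le d_n(\epsilon)+r$. The residual of the shifted point under the data $y^{u'}$ is $z+w$, where
$$w=\eta_{u'}-\eta_u-\big(f_{\theta+(u'-u)v}-f_\theta\big)=\int_0^{u'-u}\big(F_{\theta_{u+\tau}}-F_{\theta+\tau v}\big)v\,d\tau.$$
The points $\theta_{u+\tau}$ and $\theta+\tau v$ both lie in the convex set $\Theta$, and their distance is at most $t+C\rho\le C\rho$. So $w$ is an integral of functions $\partial_j\partial_kf_\vartheta$, $\vartheta\in\Theta$, against signed measures of total variation at most $C\rho^2$. Hence $\|w\|_n\le C\rho^2$ and $|\langle z,w\rangle_n|\le C\rho^2d_n(z)$.

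Since $\sigma\ge\sigma_0/2$ on $S_u$,
$$\frac n{2\sigma^2}\big(\|z+w\|_n^2-\|z\|_n^2\big)\le Cn\rho^2\{d_n(\epsilon)+r\}+Cn\rho^4\le\xi.$$
The shift preserves Lebesgue measure and leaves $(\delta,\sigma)$ unchanged. It changes the prior density by a factor of at most $L$, because $|u'-u|\le\ell$. This proves (S4).

**Step 3: disjoint translates.** Let $k=\lfloor\rho/h\rfloor\ge\rho/(2h)$. For $u\in[-2a,a]$, put $u_i=u+ih$ for $0\le i<k$.

Fix $j$. On the set $S_{u_i}+(u_j-u_i)v$, the coordinate $\theta$ is within $t$ of $\theta_{u_i}-u_iv+u_jv$. By (S3), these centers are at least $c_0h=3t$ apart for distinct $i$. The $k$ sets are therefore disjoint, and (S4) gives
$$Z_{u_j}\ge L^{-1}e^{-\xi}\sum_{i=0}^{k-1}\mathcal M_{u_i}(S_{u_i}).$$
It follows that
$$\sum_{j=0}^{k-1}P_{u_j}=\sum_{j=0}^{k-1}\frac{\mathcal M_{u_j}(S_{u_j})}{Z_{u_j}}\le Le^\xi.\tag{S5}$$
If every numerator is zero, (S5) holds trivially.

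**Step 4: averaging.** By A1 and the embedding of $W^m$ in the bounded functions, each process $\theta\mapsto\sqrt n\langle\epsilon,\partial_j\partial_kf_\theta\rangle_n$ satisfies the conditions of Dudley's bound, with constants free of $n$ and the design. Borell's inequality then gives $\mathbb Ee^\xi\le C$.

Take expectations in (S5) and integrate over $u\in[-2a,a]$. For each $j$, the point $u_j$ ranges over an interval containing $[-a,a]$. Thus
$$k\int_{-a}^a\mathbb EP_u\,du\le3aCL.$$
Since $1/k\le6t/(c_0\rho)$, the proof is complete. ∎

*Proof of Corollary 1.* We use $d_n\le C\|\cdot\|_n$ throughout, and integrate (6) over the design. For KO priors, the right side of (6) is at most $Ct\sqrt{nr}$.

(i) Suppose $nt_n^2r_n\to0$ along a subsequence. Choose $A_n\to\infty$ with $A_n^3nt_n^2r_n\to0$ along it. Apply (6) with $t=A_nt_n$ and $r=CA_nr_n$. The right side tends to zero. The integrand on the left tends to one on a set of positive measure, which contradicts Fatou's lemma.

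(ii) Apply (6) with $t=An^{-1/2}$ and a fixed $r>0$. By consistency and dominated convergence, the limit superior of the integral in (ii) is at most
$$CLA\big\{\sqrt r+\limsup_n(\sqrt n\,\ell_n)^{-1}\big\}=CLA\sqrt r.$$
Now let $r\to0$.

(iii) Choose $A_n\to\infty$ with $A_nnt_n^2r_n\to0$, and define $S_u$ with $t=t_n$ and $r=CA_nr_n$. On the event in (iii), the credible level is at most
$$\Pi(S_u\mid y)+\Pi\big(\|\zeta-\eta_u\|_n>A_nr_n\text{ or }\sigma<\sigma_0/2\mid y\big).$$
The expectations of both terms, integrated over $u$, tend to zero. Markov's inequality gives the result. ∎

## S4 Proof for Section 3.2

*Proof of Theorem 2.* Clearly (iv) implies (iii).

**(iii) implies (i).** Suppose $B\ne0$ at some point of the open neighborhood in (iii). Take a curve through that point, inside the neighborhood, from Theorem 1. Corollary 1(ii) holds for each fixed $A$, and hence for some $A_n\to\infty$. By dominated convergence, this contradicts the calibration rate $n^{-1/2}$.

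**(i) implies (ii).** For $0\le\tau\le1$, set
$$\theta(\tau)=T(\eta)+\tau\{\theta-T(\eta)\},\qquad\eta^\tau=\eta+f_{\theta(\tau)}-f_{T(\eta)},\qquad\gamma(\tau)=T(\eta^\tau).$$
For $\eta$ near $\eta_0$ and $\theta$ near $T(\eta_0)$, the path $\eta^\tau$ stays where $B=0$ and $DT$ is bounded. Therefore $DT(\eta^\tau)F_{\gamma(\tau)}=I$, and
$$\gamma'(\tau)-\theta'(\tau)=DT(\eta^\tau)\big(F_{\theta(\tau)}-F_{\gamma(\tau)}\big)\theta'(\tau).$$
The right side is at most $C|\gamma(\tau)-\theta(\tau)|$ in norm, and $\gamma(0)=\theta(0)$. Gronwall's inequality gives $\gamma(1)=\theta$.

**(ii) implies (iv).**

**Step 1: the prior.** Let $\theta_0=T(\eta_0)$ and $\delta_0=\eta_0-f_{\theta_0}$. Let $\mathcal B$ be the closed $L_2$ ball about $\delta_0$ of a small radius $\rho_0$, chosen below. On $\mathcal B$, define
$$\Psi(\delta)=T(f_{\theta_0}+\delta)-\theta_0.$$
For all small $\rho_0$, the first two derivatives of $\Psi$ are bounded on $\mathcal B$ by a common constant.

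Take a Matérn kernel with $\mathcal H=W^m$, so that $M=m$ and $\lambda=(r_n^*)^2$. Fix $\sigma=\sigma_0$ and let $\theta$ be uniform on $\Theta$. Independently, give $\delta$ the law whose density relative to $\mathrm{GaSP}(0,\sigma_0^2K/(n\lambda))$ is proportional to
$$\omega(\delta)=\exp\{-n|\Psi(\delta)|^2\}\,\mathbf 1_{\mathcal B}(\delta).$$
The Gaussian law has full support in $L_2$, so this is a proper KO prior. In the notation of Section S1 with $s=0$, the posterior density of $\theta$ is proportional to
$$\exp\{-nQ(z_\theta)/(2\sigma_0^2)\}\,\Omega(\theta),\qquad\Omega(\theta)=\mathbb E_G\,\omega\big(\hat h(z_\theta)+G\big).\tag{S6}$$

**Step 2: the constraint locates the parameter.** For $\eta\in W^m$ near $\eta_0$, let $\theta^*=T(\eta)$ and $\delta^*=\eta-f_{\theta^*}$. We restrict $\eta$ so that $|\theta^*-\theta_0|\le\beta$ and $\|\delta^*-\delta_0\|\le\rho_0/2$, where $\beta$ is chosen below.

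By (ii), $T(f_\theta+\delta^*)=\theta$ for $\theta$ near $\theta_0$. Hence $\Psi(\delta^*)=0$, and $\mathcal A=D\Psi(\delta^*)$ satisfies $\mathcal AF_{\theta_0}=I$.

For $\theta\in\Theta$ and $\delta\in\mathcal B$, put
$$e=f_\theta+\delta-\eta,\qquad\Delta=f_\theta-f_{\theta^*},\qquad\Xi=|\mathcal Ae|+\|e\|^2.$$
We claim that
$$|\Psi(\delta)|\le C(|\theta-\theta^*|+\Xi),\qquad|\theta-\theta^*|\le C(|\Psi(\delta)|+\Xi).\tag{S7}$$
Since $\delta-\delta^*=e-\Delta$, Taylor's theorem gives $\Psi(\delta)=\mathcal A(e-\Delta)+O(\|e-\Delta\|^2)$. This implies the first inequality.

If $|\theta-\theta^*|\le\beta$, then $|\mathcal A\Delta-(\theta-\theta^*)|+\|\Delta\|^2\le C\beta|\theta-\theta^*|$. For a sufficiently small fixed $\beta$, this gives the second inequality.

If $|\theta-\theta^*|>\beta$, then $\|\Delta\|\ge c\beta$ by A2, while $\|e-\Delta\|\le2\rho_0$. Choose $\rho_0\le c\beta/4$. Then $\|e\|\ge c\beta/2$, and the second inequality holds because $\Theta$ is bounded.

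**Step 3: the size of $\Xi$.** With $\delta=\hat h(z_\theta)+G$, we have $e=e_\theta+G$. Lemma S2(b) gives $\sup_\theta\|e_\theta\|^2=o_p(n^{-1/2})$. It also gives $\sup_\theta\|\hat h(z_\theta)\|_{\mathcal H}=O_p(1)$, and hence $\sup_\theta\|e_\theta\|_{\mathcal H}=O_p(1)$, because $\eta\in\mathcal H$.

Let $g\in\mathcal H$ represent a component of $\mathcal A$. By (S1),
$$\langle g,e_\theta\rangle_n=\langle g,\epsilon\rangle_n-\lambda\langle g,\hat h(z_\theta)\rangle_{\mathcal H}=O_p(n^{-1/2})$$
uniformly in $\theta$. Lemma S1(iii) transfers this bound to $\langle g,e_\theta\rangle$. Consequently,
$$\sqrt n\,\Xi\le\xi_n+Y,\qquad Y=\sqrt n\,\big(|\mathcal AG|+2\|G\|^2\big),$$
where $\xi_n=O_p(1)$ depends only on the data.

On $E_n$, Lemma S2(a) shows that $\sqrt n\,\mathcal AG$ is a centered Gaussian vector with bounded covariance. Together with Borell's inequality, it also gives $\mathbb P_G(\|G\|>Cr_n^*+x)\le e^{-cnx^2}$. Since $\sqrt n(r_n^*)^2\to0$, we obtain
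$$\mathbb P_G(Y>x)\le Ce^{-cx}\qquad\text{for all }x>0.$$

**Step 4: contraction.** Write $w=\sqrt n(\theta-\theta^*)$. By the second inequality in (S7), on $\{\delta\in\mathcal B\}$ either $\sqrt n|\Psi(\delta)|\ge c|w|$ or $\xi_n+Y\ge c|w|$. Hence, on $E_n$,
$$\Omega(\theta)\le C\exp(C\xi_n-c|w|)\qquad\text{for all }\theta\in\Theta.\tag{S8}$$

For a lower bound, fix $A\ge1$, and fix $x_0$ with $\mathbb P_G(Y\le x_0)\ge1/2$ on $E_n$. If $|w|\le A$ and $Y\le x_0$, then
$$\|\delta-\delta^*\|\le n^{-1/4}(\xi_n+x_0)^{1/2}+CAn^{-1/2}.$$
With probability tending to one this is below $\rho_0/2$, so that $\delta\in\mathcal B$. The first inequality in (S7) then gives
$$\Omega(\theta)\ge\tfrac12\exp\{-C(A+\xi_n+x_0)^2\}\qquad\text{for }|w|\le A.\tag{S9}$$

By Lemma S2(c) with $s=0$,
$$n|Q(z_\theta)-Q(z_{\theta^*})|\le O_p\big(\sqrt n(r_n^*)^2\big)|w|=o_p(1)|w|.$$
Insert these bounds in (S6), using (S9) with $A=1$ for the normalizing constant. With probability tending to one, the posterior density of $w$ is at most $O_p(1)e^{-c|w|}$. This proves the calibration rate $n^{-1/2}$.

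Finally, for $|w|\le A$, the conditional posterior of $\delta$ has density $\omega/\Omega(\theta)$ relative to the law of $\hat h(z_\theta)+G$. By (S9), this density is uniformly $O_p(1)$. Under that Gaussian law, Lemma S2(a) and (b) bound the mean of $\|e\|^2+\|e\|_n^2$ by $O_p((r_n^*)^2)$, uniformly in $\theta$. Apply Markov's inequality and then let $A\to\infty$. This gives the prediction rate $r_n^*$ in both norms. ∎

## S5 Proof for Section 4

*Proof of Theorem 3.* Write $\theta^*=\theta_{L_2}(\eta)$, $\delta^*=\eta-f_{\theta^*}$ and $\Delta=f_\theta-f_{\theta^*}$. By regularity and compactness, the excess loss $D(\theta)=\|\Delta\|^2-2\langle\delta^*,\Delta\rangle$ satisfies
$$c|\theta-\theta^*|^2\le D(\theta)\le C|\theta-\theta^*|^2\qquad\text{on }\Theta.$$
Since $\|\Delta\|_{\mathcal H}\le C|\theta-\theta^*|$ and $\Theta$ is bounded, Lemma S1(iii) gives, uniformly in $\theta$,
$$\|z_\theta\|_n^2-\|z_{\theta^*}\|_n^2=\|\Delta\|_n^2-2\langle\delta^*+\epsilon,\Delta\rangle_n=D(\theta)+O_p(n^{-1/2})|\theta-\theta^*|.$$

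Put $t_n=(ns)^{-1/2}$ and $\theta=\theta^*+t_nw$. By Lemma S2(c),
$$n\{Q(z_\theta)-Q(z_{\theta^*})\}=n\kappa D(\theta)+O_p\Big(\sqrt s+\big\{n(r_n^*)^2\lambda/s\big\}^{1/2}\Big)|w|.$$
We have $n(r_n^*)^2\lambda=n^{(p-2M)/(2m+p)}\le s$ by (9), and $s/2\le\kappa\le s$. So for some $\xi_n=O_p(1)$,
$$c|w|^2-\xi_n|w|\ \le\ \frac n{2\sigma_0^2}\{Q(z_\theta)-Q(z_{\theta^*})\}\ \le\ C|w|^2+\xi_n|w|.$$
Since $t_n\to0$ and $\theta^*$ is interior, the ball $|w|\le1$ eventually corresponds to points of $\Theta$. By (S2) and the bounds on $\pi$,
$$\Pi(|w|>A_n\mid y)\le Ce^{\xi_n}\int_{|w|>A_n}e^{-c|w|^2+\xi_n|w|}\,dw.$$
This tends to zero in probability whenever $A_n\to\infty$, which proves the calibration rate.

For prediction, use the decomposition
$$\zeta-\eta=-\kappa(\eta-f_\theta)+e_\theta+G.$$
The first term is at most $Cs$ in the supremum norm. By Lemma S2(b), the second is $O_p(r_n^*)$ in both norms, uniformly in $\theta$. By Lemma S2(a), the third has posterior mean square at most $C(r_n^*)^2$ in both norms on $E_n$. Since $s\ge r_n^*$, Markov's inequality completes the proof. ∎

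*Proof of Corollary 2.* Necessity follows from Corollary 1(i), applied to a curve inside the neighborhood. For sufficiency, every reality near $\eta_0$ is regular by Lemma 1, so Theorem 3 applies with $s_n=r_n$. Finally, $(nr_n^*)^{-1/2}=n^{-(m+p)/(4m+2p)}$. ∎
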